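\documentclass[twocolumn,english,aps,prd,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}
\title{Smooth vacuum wormholes that carry information into the past in
scalar--tensor gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This Letter determines when a static wormhole in scalar--tensor gravity can
send information backward in time. Nguyen and Lobo proposed that an antipodal
gluing of two sheets is enough. We show that their spacetime has a global time
function, and that the missing ingredient is a \emph{handle}, a throat that
does not separate space. We then construct vacuum solutions with a handle that
are analytic, geodesically complete and asymptotically flat, with no shells,
struts or singular rings. In Brans--Dicke gravity such solutions exist if and
only if $\omega<-3/2$. With two ghost scalars we obtain one in closed form with
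both mouths in a \emph{single} universe, which we prove impossible with one
real scalar. Pure $\mathcal{R}^{2}$ gravity supplies a third example. When the
handle carries a time shift above a sharp threshold, every event lies on a
closed timelike curve, and free light rays return to their source arbitrarily
long before they were emitted. When it carries a time reflection, signals
return in reversed order.
\end{abstract}
\maketitle

\emph{Introduction}---Solutions of the gravitational field equations with
closed timelike curves (CTCs) have been known since van Stockum and G\"odel
\cite{Stockum,Godel}. Morris, Thorne and Yurtsever showed that a wormhole with
both mouths in one universe produces CTCs once the clocks at its mouths are
sufficiently offset \cite{MTY}. Their model, like the Deutsch--Politzer space
\cite{Deutsch,Politzer}, is made by surgery. Its geometry is prescribed rather
than obtained from a field theory.

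Nguyen and Lobo sought to derive the effect from a definite theory
\cite{NL23,NL24}. They glued two sheets of a static vacuum of pure
$\mathcal{R}^{2}$ gravity antipodally in the Kruskal--Szekeres plane. They
argued that the throat reverses the order of light signals, returns information
to the past and creates CTCs, and that this is generic in scalar--tensor
gravity. We shall see that their gluing has none of these effects. All three can
be realized if space has a \emph{handle}, that is, a two-sided sphere that does
not separate it.

The difficulty is that the mouths of a handle exert forces on each other.
Earlier handles need thin shells \cite{Schein,Smirnov16} or singular rings
\cite{FKZ}, or are known approximately \cite{MMP} or only as initial data
\cite{Misner,Smirnov23}. Ellis--Bronnikov wormholes \cite{Ellis,Bronnikov} can
be superposed by Weyl's method \cite{Clement84,Egorov,GV}, but Cl\'ement showed
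that the maximal extension of such a superposition always has conical defects on
some sheet \cite{Clement15}. Makita \emph{et al.}\ recently found regular
solutions with more than two ends by joining several sheets around a common ring
\cite{Makita25,Makita26}. We know of no smooth, static, asymptotically flat
scalar--tensor vacuum in four dimensions that has a handle.

Here we construct such vacua. Below, \emph{regular} means smooth, locally
static, horizonless and asymptotically flat, in a sense made precise in the next
section. We prove the following.

(i) Vacuum Brans--Dicke gravity has a regular solution with CTCs if and only if
$\omega<-3/2$. The solutions we construct have four ends.

(ii) With one real scalar, every regular vacuum with a single end is flat. With
two ghost scalars and a suitable field space, there is a regular vacuum with a
single end and CTCs, given in closed form by Eq.~\eqref{eq:machine}.

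(iii) Pure $\mathcal{R}^{2}$ gravity has a one-ended vacuum with CTCs, whose
threshold is given exactly by Eq.~\eqref{eq:MisnerL}.

All three families are analytic and geodesically complete. Each also has a
time-reversing version.\vskip8pt

\emph{The field equations}---In the Einstein frame, a scalar--tensor theory
without potential has the vacuum equations \cite{DEF}
\begin{equation}
\mathcal{R}_{\mu\nu}=2\,G_{IJ}(\phi)\,\partial_{\mu}\phi^{I}
\partial_{\nu}\phi^{J},\label{eq:field}
\end{equation}
where $\phi$ is a harmonic map into a field space with metric $G$. The scalars
are \emph{ghosts} if $G$ is negative definite. Matter couples to the Jordan
metric $\Omega^{2}(\phi)\,g$, which has the same light cones as $g$. In
Brans--Dicke theory with scalar $\Phi>0$,
\begin{equation}
G=\operatorname{sgn}(2\omega+3),\qquad
\Omega^{-2}=\Phi=e^{2\phi/\sqrt{|2\omega+3|}}.\label{eq:BD}
\end{equation}
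For $\omega=-3/2$ one has $G=0$ and $\Phi$ is arbitrary.

We call a solution \emph{regular} if
\begin{equation}
g=-e^{2U}dt^{2}+e^{-2U}h,\label{eq:static}
\end{equation}
with $t$ defined locally up to $t\to\pm t+\text{const}$, and with $U$, $h$ and
the scalars smooth and single-valued on a connected 3-manifold $\Sigma$ without
boundary. We require $\Sigma$ to be a compact set together with finitely many
ends, at least one. In each end $h$ is asymptotically Euclidean, and $U$ and the
scalars have finite limits. The field equations become
\begin{equation}
\mathrm{Ric}(h)=2\,dU^{2}+2\,G_{IJ}\,d\phi^{I}d\phi^{J},\qquad
\nabla_{h}^{2}U=0,\label{eq:reduced}
\end{equation}
with $\phi$ harmonic for $h$. All our examples have $U=0$.\vskip8pt

\emph{Why two glued sheets are not enough}---Each sheet in Ref.~\cite{NL24} is
the region $r\ge r_{*}$ of a static metric, with $g_{tt}<0$ up to and including
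the throat $r=r_{*}$. There the Kruskal--Szekeres points $(T,X)$ and $(-T,-X)$
are identified. Since $T/X=\tanh(t/2r_{\text{s}})$, identified points have the
same $t$. The glued spacetime thus has a continuous metric of the form
\eqref{eq:static} with a \emph{global} coordinate $t$.

Along a $C^{1}$ causal curve the derivative of $t$ is continuous and nonzero.
Hence $t$ is strictly monotonic and no such curve closes. On the loops of
Ref.~\cite{NL24}, $dt/d\tau$ changes sign at the throat, so the tangent jumps
from one half of the light cone to the other. The same zigzags can be drawn
across any plane in Minkowski space. Gluing by $t\to\pm t+\text{const}$ instead
gives an isometric spacetime, because $t$ can be relabeled on one sheet. The
relabeling is obstructed only if the throat does not separate space.\vskip8pt

\emph{The Ellis throat in Weyl form}---Take $U=0$ and
\begin{equation}
h=e^{2k}(d\rho^{2}+dz^{2})+\rho^{2}d\varphi^{2}.\label{eq:Weyl}
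\end{equation}
The nonzero Ricci components are $\mathcal{R}_{\rho z}=k_{z}/\rho$ and
$\mathcal{R}_{\rho\rho},\mathcal{R}_{zz}=-k_{\rho\rho}-k_{zz}\pm k_{\rho}/\rho$.
For any $k$, an axisymmetric function is harmonic for $h$ exactly when it is
harmonic in flat space. With $G_{IJ}=-\delta_{IJ}$, Eq.~\eqref{eq:reduced}
therefore holds if each $\phi^{I}$ is flat-harmonic and
$dk=\sum_{I}\kappa[\phi^{I}]$, where
\begin{equation}
\kappa[\phi]:=-\rho\,(\phi_{\rho}^{2}-\phi_{z}^{2})\,d\rho
-2\rho\,\phi_{\rho}\phi_{z}\,dz.\label{eq:kappa}
\end{equation}
The Laplace equation makes this one-form closed.

The Ellis slice $\mathcal{E}$ of radius $a$ has the metric
$dl^{2}+(l^{2}+a^{2})(d\theta^{2}+\sin^{2}\theta\,d\varphi^{2})$,
$l\in\mathbb{R}$. It takes the form \eqref{eq:Weyl}, with $\phi=\psi$ and $k=K$,
under \cite{Clement15,GV}
\begin{gather}
\rho=\sqrt{l^{2}+a^{2}}\,\sin\theta,\qquad z-z_{0}=l\cos\theta,
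\label{eq:spheroidal}\\
\psi=\arctan\frac{l}{a},\qquad
e^{2K}=\frac{l^{2}+a^{2}}{l^{2}+a^{2}\cos^{2}\theta}.\label{eq:Ellis}
\end{gather}
Equation~\eqref{eq:spheroidal} exhibits $\mathcal{E}$ as a double cover of
$\mathbb{R}^{3}$, branched over the \emph{ring} $\rho=a$, $z=z_{0}$. The throat
$l=0$ consists of the two faces of the disk spanning the ring. We need two
regularity criteria.

\emph{At a ring}, let $\phi$ be axisymmetric and harmonic on $\mathcal{E}$, and
suppose that
\begin{equation}
d\phi=\pm\,d\psi\quad\text{at }l=0,\ \theta=\pi/2.\label{eq:ring}
\end{equation}
We claim that $\kappa[\phi]-\kappa[\psi]$ is analytic there. Define $w$ by
$\rho+i(z-z_{0})=a+w^{2}$. It is an analytic complex coordinate on the
$(l,\theta)$ strip near the ring, and
$\kappa[\phi]=-2\operatorname{Re}(\rho\,\phi_{w}^{2}\,dw/w)$. The Laplace
equation reads $2\rho\,\phi_{w\bar{w}}+w\phi_{\bar{w}}+\bar{w}\phi_{w}=0$, so
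\begin{equation}
\partial_{\bar{w}}(\rho\,\phi_{w}^{2})=-w\,\phi_{w}\phi_{\bar{w}}.
\end{equation}
The Taylor series of $\rho\,\phi_{w}^{2}$ thus contains no pure powers
$\bar{w}^{n}$ with $n\ge1$. It equals $a\,\phi_{w}(0)^{2}$ plus $w$ times an
analytic function. The same is true for $\psi$, and by \eqref{eq:ring} the poles
cancel. Consequently $k-K$ is analytic at the ring, and so is
\begin{equation}
h=e^{2(k-K)}\bigl[dl^{2}+(l^{2}+a^{2})\,d\theta^{2}\bigr]
+\rho^{2}d\varphi^{2}.\label{eq:nearring}
\end{equation}

\emph{On the axis}, $\kappa$ vanishes, so $k$ is constant along each component.
Suppose the constant is zero. Integrating \eqref{eq:kappa} in $\rho$ shows that
$k/\rho^{2}$ is analytic in $(\rho^{2},z)$. Then
\begin{equation}
h=e^{2k}d\vec{x}^{\,2}+\frac{1-e^{2k}}{\rho^{2}}\,(x\,dy-y\,dx)^{2}
\end{equation}
is analytic across the axis. In an end where $\phi=\text{const}+O(1/r)$ we also
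get $k=O(r^{-2})$, so the end is asymptotically flat.\vskip8pt

\emph{A handle in Brans--Dicke gravity}---Let $\omega<-3/2$, so that there is
one ghost scalar. Three aligned mouths can balance on one sheet, as Cl\'ement
observed \cite{Clement15}. His continuation, however, repeats every mouth on
every sheet with all choices of sign, which spoils the balance. We use a
different covering, in which every sheet contains either one mouth or a balanced
triple. The construction has five steps.

\emph{(1) The scalar field.} Start from an Ellis slice of radius
$\lambda\in[\frac{1}{8},\frac{1}{2}]$ with $z_{0}=0$. Call its sheets
$\mathsf{A}$ ($l_{0}<0$) and $\mathsf{B}$ ($l_{0}>0$). In sheet $\mathsf{B}$
\emph{only}, cut along the unit disks $\rho\le1$, $z=\pm b$, with $b$ large. In
the coordinates \eqref{eq:spheroidal} adapted to each disk, the cuts open into
spheres $S_{\pm}=\{l_{\pm}=0\}$. We obtain a manifold $N$ with two ends and
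boundary $S_{+}\cup S_{-}$. Subscripts $0$ and $\pm$ refer to its three rings.

Give $N$ the smooth auxiliary metric \eqref{eq:Weyl} with $k$ equal to $K_{0}$
plus $K_{\pm}$ cut off away from $S_{\pm}$. For any $\alpha,\beta$, the
Dirichlet problem has a unique harmonic solution with
\begin{equation}
\phi|_{S_{\pm}}=0,\qquad\phi\to\alpha\ \text{in }\mathsf{B},\qquad
\phi\to\beta\ \text{in }\mathsf{A}.
\end{equation}
By uniqueness $\phi$ is axisymmetric and even in $z$. It does not depend on the
auxiliary metric, and $|\phi|\le\max(|\alpha|,|\beta|)$. Near $S_{\pm}$ it
solves the Ellis Laplace equation, so it extends analytically as an odd function
of $l_{\pm}$.

At each ring $\partial_{\theta}\phi=0$. At the outer rings this follows from the
boundary condition, and at the central ring from parity. Hence
$d\phi=c_{1}\,d\psi_{\pm}$ at the outer rings and $d\phi=-c_{0}\,d\psi_{0}$ at
the central one, with $c_{0}$ and $c_{1}$ linear in $(\alpha,\beta)$.

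\emph{(2) Regular rings.} All estimates below are uniform in $\lambda$ and in
bounded $(\alpha,\beta)$. Let $r_{j}$ be the flat distance in $\mathsf{B}$ from
the center $\vec{x}_{j}$ of disk $j=0,\pm$. Interior estimates bound
$\nabla\phi$ on the spheres $r_{j}=3$. Green's formula on these spheres gives,
outside them,
\begin{equation}
\phi=\alpha+f_{0}+f_{+}+f_{-},\qquad
f_{j}=\frac{q_{j}}{r_{j}}+O(r_{j}^{-2}).\label{eq:Green}
\end{equation}
Here $f_{j}$ is harmonic for $r_{j}>3$, its expansion may be differentiated for
$r_{j}\ge4$, and
$q_{j}=-(4\pi)^{-1}\oint_{r_{j}=3}\partial_{n}\phi\,dS=O(1)$. In particular
$\phi=\alpha+O(1/b)$ on the spheres $r_{j}=b/2$.

Compare $\phi$ with the harmonic functions
\begin{equation}
u_{\pm}=\frac{2\alpha}{\pi}\,\psi_{\pm},\qquad
u_{0}=\frac{\alpha+\beta}{2}-\frac{\beta-\alpha}{\pi}\,\psi_{0}.
\end{equation}
We use $u_{\pm}$ on the region $r_{\pm}\le b/2$, and $u_{0}$ on $\mathsf{A}$
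together with $r_{0}\le b/2$. Each difference $\phi-u_{j}$ is $O(1/b)$ on
$r_{j}=b/2$, and vanishes on $S_{\pm}$ or at the infinity of $\mathsf{A}$. By
the maximum principle it is $O(1/b)$ throughout its region. Elliptic estimates,
after odd reflection at $S_{\pm}$, give the same bound for derivatives near the
mouths. Since $\psi=\pi/2-a/r+O(r^{-3})$ for $l>0$, we find, up to errors
$O(1/b)$,
\begin{equation}
c_{1}=-q_{\pm}=\frac{2\alpha}{\pi},\qquad
c_{0}=\frac{q_{0}}{\lambda}=\frac{\beta-\alpha}{\pi}.
\end{equation}
For large $b$ the linear system $c_{0}=c_{1}=1$ is therefore uniquely solvable.
We fix $(\alpha,\beta)$ to be its solution. Then \eqref{eq:ring} holds
\emph{exactly} at all three rings and, up to $O(1/b)$,
\begin{equation}
\alpha=\frac{\pi}{2},\quad\beta=\frac{3\pi}{2},\quad
q_{\pm}=-1,\quad q_{0}=\lambda.\label{eq:charges}
\end{equation}

\emph{(3) Balance of forces.} Let $F$ be the integral of $\kappa[\phi]$ along
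the meridian of the sphere $r_{+}=4$, from its top to its bottom. On this
meridian the outward normal satisfies $(n_{\rho},n_{z})\,ds=(-dz,d\rho)$. Thus
\begin{equation}
F=\frac{1}{\pi}\oint_{r_{+}=4}\Bigl(\phi_{z}\,\partial_{n}\phi
-\frac{1}{2}\,n_{z}|\nabla\phi|^{2}\Bigr)dS.\label{eq:force}
\end{equation}
This is the flux of a vector field that is divergence-free wherever $\phi$ is
harmonic. Write $\phi=f_{+}+v$, with $v=\alpha+f_{0}+f_{-}$. The terms quadratic
in $v$ contribute nothing, as one sees by shrinking the sphere to a point. Nor
do those quadratic in $f_{+}$, as one sees by expanding it to infinity.

On the sphere, \eqref{eq:Green} gives
\begin{equation}
\nabla v=-\Bigl(\frac{q_{0}}{b^{2}}+\frac{q_{-}}{4b^{2}}\Bigr)\hat{z}
+O(b^{-3}).
\end{equation}
For a constant gradient $v_{z}\hat{z}$, the cross terms in \eqref{eq:force}
reduce to $v_{z}\,\partial_{n}f_{+}$, whose integral is $-4\pi q_{+}v_{z}$.
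Using \eqref{eq:charges}, we obtain
\begin{equation}
F=\frac{1-4\lambda}{b^{2}}+O(b^{-3}).\label{eq:F}
\end{equation}
The solution of the Dirichlet problem depends continuously on $\lambda$. Indeed,
by elliptic estimates and barriers of order $1/r$, the solutions along any
convergent sequence of $\lambda$'s subconverge to the unique solution of the
limiting problem. Hence $\alpha$, $\beta$ and $F$ are continuous in $\lambda$.
For every sufficiently large $b$, $F$ is positive at $\lambda=1/8$ and negative
at $\lambda=1/2$. We can therefore choose $\lambda=1/4+O(1/b)$ so that $F=0$
\emph{exactly}.

\emph{(4) The metric.} A meridian section of $N$ is the $(l_{0},\theta_{0})$
strip with two slits cut in from its edges, so it is simply connected. The form
$\kappa[\phi]-\kappa[\psi_{0}]$ is closed, and it is regular at the central
ring. It thus has a primitive $k-K_{0}$, and $dk=\kappa[\phi]$.

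The axis has four components. The two outer ones, $|z|>b$ in $\mathsf{B}$, are
joined by large semicircles on which $\int\kappa=O(r^{-2})$. They therefore
carry the same value of $k$, which we set to zero. Each inner component runs
from $S_{\pm}$ through the central throat to the infinity of $\mathsf{A}$. On it
$k$ differs from its outer value by $F=0$. So $k$ vanishes on the whole axis. By
the two criteria above, $h$ is analytic on $N$ and both ends are asymptotically
flat.

\emph{(5) Doubling.} The reflection $l_{\pm}\to-l_{\pm}$ fixes $\rho$ and
reverses the signs of $z\mp b$, $\phi$ and $\psi_{\pm}$. It leaves
$\kappa[\phi]$ and $\kappa[\psi_{\pm}]$ invariant. Hence $k-K_{\pm}$ extends as
an even analytic function of $l_{\pm}$, and the metric \eqref{eq:nearring} is
even too. Glue $N$, along both $S_{+}$ and $S_{-}$, to a mirror copy $N'$
carrying the field $-\phi$. The result is an analytic solution on
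$\Sigma=N\cup N'$, with no junction layer. It has four ends, in which $\phi$
tends to $\pm\alpha$ and $\pm\beta$. The sphere $S_{+}$ does not separate
$\Sigma$, so it is a handle.

By \eqref{eq:BD}, this gives a Brans--Dicke vacuum for every $\omega<-3/2$, with
$\Phi$ bounded above and away from zero.\vskip8pt

\emph{A handle in a single universe}---With two ghost scalars the force can be
removed altogether, by charging each mouth under its own field. Take any $a,b>0$
and two Ellis slices $\mathcal{E}_{\pm}$ of radius $a$, with $z_{0}=\pm b$. Let
$\Sigma_{4}$ be the set of pairs
$(p_{+},p_{-})\in\mathcal{E}_{+}\times\mathcal{E}_{-}$ that lie over the same
point of $\mathbb{R}^{3}$. The rings are disjoint, so near any pair at least one
of the two projections to $\mathbb{R}^{3}$ is a local diffeomorphism. The other
slice then provides a chart. Thus $\Sigma_{4}$ is an analytic manifold, with
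four ends labeled by the signs of $l_{\pm}$. Set
\begin{equation}
\phi^{1}=\psi_{+},\qquad\phi^{2}=\psi_{-},\qquad k=K_{+}+K_{-}.\label{eq:two}
\end{equation}
Then $dk=\kappa[\phi^{1}]+\kappa[\phi^{2}]$, with no cross term. Moreover $k=0$
on the entire axis, and $k-K_{\pm}=K_{\mp}$ is analytic at ring $\pm$. So
\eqref{eq:two} is an analytic, asymptotically flat solution on $\Sigma_{4}$.

We now identify the four ends. The half-turn $(x,y,z)\to(x,-y,-z)$ lifts to maps
$Q:\mathcal{E}_{\pm}\to\mathcal{E}_{\mp}$ given by
$(l,\theta,\varphi)\to(l,\pi-\theta,-\varphi)$. Let
$\sigma:(l,\theta,\varphi)\to(-l,\pi-\theta,\varphi)$ be the exchange of sheets.
Then
\begin{equation}
\Gamma(p_{+},p_{-}):=(\sigma Qp_{-},\,Qp_{+})
\end{equation}
is an isometry of $\Sigma_{4}$ of order four, and it permutes the ends
cyclically. The complex field $\Psi=\psi_{+}+i\psi_{-}$ obeys
\begin{equation}
\Psi\circ\Gamma=i\,\Psi.
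\end{equation}
A zero of $\Psi$ would lie over both disks, so $\Psi$ has no zeros. It follows
that no nontrivial power of $\Gamma$ has a fixed point. Hence
$\Sigma=\Sigma_{4}/\langle\Gamma\rangle$ is an analytic manifold with \emph{one}
end. A fundamental domain is $l_{\pm}\ge0$, which is $\mathbb{R}^{3}$ cut along
the two disks. The map $\Gamma$ glues its boundary spheres by
$(\theta,\varphi)\to(\theta,-\varphi)$, forming a handle.

The fields that descend to $\Sigma$ are $s=|\Psi|$ and the angle
$\vartheta=4\arg\Psi$, of period $2\pi$. Their field space is the cone
\begin{equation}
G=-\bigl(ds^{2}+\tfrac{1}{16}\,s^{2}d\vartheta^{2}\bigr).
\end{equation}
Since $s$ never vanishes and tends to $\pi/\sqrt{2}$ at infinity, it is bounded
away from zero. The tip of the cone can therefore be rounded off without
affecting the solution. The field space is then a smooth, complete plane on
which $s\,e^{i\vartheta}$ is a single-valued field, and any smooth coupling
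$\Omega>0$ is allowed. The phase $\vartheta$ winds once around the handle. A
winding ghost field was used earlier by Smirnov, in a model with thin shells
\cite{Smirnov16}.\vskip8pt

\emph{A handle in pure $\mathcal{R}^{2}$ gravity}---Every metric with
$\mathcal{R}\equiv0$ solves the vacuum equation of this theory \cite{DE},
\begin{equation}
\mathcal{R}\bigl(\mathcal{R}_{\mu\nu}-\tfrac{1}{4}g_{\mu\nu}\mathcal{R}\bigr)
+g_{\mu\nu}\square\mathcal{R}-\nabla_{\mu}\nabla_{\nu}\mathcal{R}=0.
\end{equation}
Misner showed \cite{Misner} that, for $a,\mu_{0}>0$, the metric
\begin{gather}
h=a^{2}W^{4}\,(d\mu^{2}+d\theta^{2}+\sin^{2}\theta\,d\varphi^{2}),
\label{eq:Misner}\\
W=\sum_{m\in\mathbb{Z}}\bigl[\cosh(\mu+2m\mu_{0})-\cos\theta\bigr]^{-1/2},
\nonumber
\end{gather}
with $\mu$ of period $2\mu_{0}$, has zero scalar curvature. It is analytic and
complete on $S^{1}\times S^{2}$ minus the point $\mu=\theta=0$, which is its one
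asymptotically flat end. In General Relativity it serves only as initial data.
In pure $\mathcal{R}^{2}$ gravity, $-dt^{2}+h$ is a static vacuum, with the
handle $\mu=\mu_{0}$.\vskip8pt

\emph{Identification of times and emergence of CTCs}---Let $(\Sigma,h)$ be any
of these three spaces, and let $S$ be its handle. Cut $\Sigma$ along $S$ and
chain infinitely many copies into a covering space $\hat{\Sigma}$. Let $\gamma$
be the shift by one copy. On $\mathbb{R}\times\hat{\Sigma}$, with the metric
$-dt^{2}+h$, impose one of the standard identifications \cite{MTY,FM,Visser}
\begin{align}
M_{\Delta}:\quad & (t,\gamma p)\sim(t-\Delta,\,p),\qquad\Delta\ge0,
\label{eq:shift}\\
M_{\text{rev}}:\quad & (t,\gamma p)\sim(-t,\,p).\label{eq:reflect}
\end{align}
Both act freely and properly by isometries that preserve the scalars, and both
leave the ends unchanged. The quotients are therefore regular, analytic vacuum
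solutions.

They are also geodesically complete in both frames. On the covering space the
Jordan metric is $\Omega^{2}(-dt^{2}+h)$, with $\Omega$ bounded above and away
from zero. Conservation of $\Omega^{2}\dot{t}$ and of the norm of the tangent
bounds the velocity of any geodesic, and $h$ is complete. The Einstein frame is
the case $\Omega=1$.

For the two-scalar solution, $\bar{t}=t-\vartheta\Delta/2\pi$ is invariant under
\eqref{eq:shift}. The metric of $M_{\Delta}$ is then
\begin{align}
ds^{2}= & -\Bigl(d\bar{t}+\frac{\Delta}{2\pi}\,d\vartheta\Bigr)^{2}
+\rho^{2}d\varphi^{2}\nonumber\\
 & +e^{2K_{+}+2K_{-}}\,(d\rho^{2}+dz^{2}).\label{eq:machine}
\end{align}

For a loop $\mathcal{C}$ in $\Sigma$, let $|\mathcal{C}|$ be its length and
$n(\mathcal{C})$ its net number of crossings of $S$. Define
\begin{equation}
L:=\inf_{n(\mathcal{C})\ge1}\frac{|\mathcal{C}|}{n(\mathcal{C})}.\label{eq:L}
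\end{equation}
It is finite, and it is positive because $\mathcal{C}$ traverses a fixed collar
of $S$ at least $n$ times.

In the Brans--Dicke solution, $\mathcal{C}$ passes between $S_{+}$ and $S_{-}$
at least $2n$ times. A shortest path between these spheres, joined to its mirror
image, is a loop with $n=1$. So $L=2\operatorname{dist}(S_{+},S_{-})$.

In the two-scalar solution,
\begin{equation}
2b\;\le\;L\;\le\;2b+\pi a\sqrt{1+a^{2}/4b^{2}}.\label{eq:bounds}
\end{equation}
For the lower bound, note that $K_{\pm}\ge0$, so each passage from one mouth to
the other has length at least $2b$. For the upper bound, follow the axis between
the mouths and then a meridian of the upper mouth. On that mouth $l_{-}\ge2b$,
so $e^{2K_{-}}\le1+a^{2}/4b^{2}$.

In the $\mathcal{R}^{2}$ solution, $W(\mu,\theta)\ge W(\mu,\pi)$, so the
infimum is attained by the circle $\theta=\pi$. Using
$\int_{\mathbb{R}}dx/[\cosh x\cosh(x+y)]=2y/\sinh y$, we recover Misner's value
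for the length of this circle,
\begin{equation}
L=2a\Bigl(1+2\mu_{0}\sum_{m\ge1}\frac{m}{\sinh m\mu_{0}}\Bigr).
\label{eq:MisnerL}
\end{equation}

Three corollaries follow. In each, an Observer rests at a point $x$, and $D_{n}$
is the distance in $\hat{\Sigma}$ from $x$ to $\gamma^{n}x$. By the Hopf--Rinow
theorem $D_{n}$ is the length of a geodesic, which is the track of a freely
propagating light ray.\vskip8pt

\emph{Corollary \#1: Light signals return in reversed order}---In
$M_{\text{rev}}$, a ray emitted at time $t_{\text{e}}$ along the geodesic of
length $D_{1}$ reaches $(t_{\text{e}}+D_{1},\gamma x)$. By \eqref{eq:reflect}
this event lies on the Observer's own worldline, at
\begin{equation}
t_{\text{r}}=-t_{\text{e}}-D_{1}.
\end{equation}
Successive signals come back in the opposite order, and every signal with
$t_{\text{e}}>-D_{1}/2$ comes back before it was sent. This is the behavior
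proposed in Ref.~\cite{NL24}, now along smooth null geodesics.

The returning signal has a reversed time orientation, so $M_{\text{rev}}$ is not
time-orientable. It nevertheless contains no smooth CTC. On the lift of such a
curve, an odd crossing number would reverse the sign of $dt/d\tau$, and an even
one would return $t$ to its initial value. Both contradict the strict
monotonicity of $t$. Time reversal and CTCs are thus distinct
phenomena.\vskip8pt

\emph{Corollary \#2: Information reaches the arbitrarily distant past}---In
$M_{\Delta}$, the earliest return of a signal with crossing number $n$ occurs at
\begin{equation}
t_{\text{r}}=t_{\text{e}}+D_{n}-n\Delta.\label{eq:return}
\end{equation}
If $\Delta\le L$, then $D_{n}\ge n\Delta$ for all $n$, and no signal returns
early. If $\Delta>L$, choose a loop $\mathcal{C}$ with crossing number $n_{0}$
and $|\mathcal{C}|<n_{0}\Delta$. Running around it $m$ times gives
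$D_{mn_{0}}\le m|\mathcal{C}|+\text{const}$. Hence $t_{\text{r}}\to-\infty$ as
$m\to\infty$. Free light rays then return arbitrarily long before their
emission. Since $M_{\Delta}$ is time-orientable, they arrive with the Observer's
own arrow of time, as ordinary incoming messages.\vskip8pt

\emph{Corollary \#3: A sharp threshold for CTCs}---A future-directed CTC in
$M_{\Delta}$ projects to a loop with $|\mathcal{C}|<n\Delta$, which requires
$\Delta>L$. Conversely, let $\Delta>L$. By Corollary \#2, a smooth loop with
$|\mathcal{C}|<n\Delta$ passes through any given point. Traversing it at the
constant speed $|\mathcal{C}|/n\Delta<1$ gives a smooth CTC. So there are no
CTCs for $\Delta\le L$, and there is one through \emph{every} event for
$\Delta>L$. This is an instance of Harris's criterion for stationary spacetimes
\cite{Harris}, with weight $\Delta/L$. It completes the existence statements in
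(i)--(iii).\vskip8pt

\emph{Can the ghost be avoided?}---Suppose that $G$ is positive semidefinite,
with any number of scalars. This includes Brans--Dicke theory with
$\omega\ge-3/2$. For a regular solution, \eqref{eq:reduced} gives
$\mathrm{Ric}(h)\ge0$ on a complete manifold. By the Bishop--Gromov theorem
\cite{Petersen}, the volume of a ball of radius $r$ is then at most
$4\pi r^{3}/3$. If the ratio of the two tends to $1$ as $r\to\infty$, the
manifold is Euclidean $\mathbb{R}^{3}$. In our setting the ratio tends to the
number of ends. So $\Sigma=\mathbb{R}^{3}$, the coordinate $t$ is global, and
there are no CTCs. This agrees with topological censorship \cite{FSW} and
completes the proof of (i).

Next consider one real-valued scalar, with $G=\pm1$, and a single end. Both $U$
and $\phi$ are harmonic and have a limit in that end, so they are constant by
the maximum principle. Then $\mathrm{Ric}(h)=0$, and the same theorem gives flat
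space. This completes the proof of (ii). The two-scalar solution escapes the
maximum principle because its field winds around the tip of the cone. The
$\mathcal{R}^{2}$ solution escapes both arguments because it lies in the
degenerate sector $\mathcal{R}=0$, which has no Einstein frame.\vskip8pt

We close with the limits of these results. The time machines are eternal, and we
do not show that they can form from causally well-behaved data. We have not
studied their stability, and the Ellis throat itself is unstable \cite{GGS}. The
Brans--Dicke metric is obtained by an existence proof, not in closed form, and
we do not know whether fewer than four ends suffice for it. We have also not
treated quantum effects. The questions about path integrals and unitarity raised
in Ref.~\cite{NL24} can now be posed on smooth backgrounds that solve the field
equations and have actual CTCs.

\end{document}
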